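\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\newcommand{\DT}{\Delta t}

\begin{document}

\title[Flocking with distance-dependent kernel]{Large $BV$ solutions for a hydrodynamic flocking model with distance-dependent interaction kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional isothermal Euler-alignment system with arbitrarily large $BV$ data, for a class of kernels that contains all those of Cucker--Smale type. For compactly supported data, we construct global entropy weak solutions with concentration whose boundaries are non-reflecting. Unlike in the all-to-all case, such solutions never flock if the kernel has a strict maximum at the origin. We then show that the same data admit other solutions with concentration, which have uniformly positive density and flock exponentially fast. For periodic data, we obtain global existence and exponential decay of the total variation for every even, non-negative, non-zero kernel of bounded variation.
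\end{abstract}

\maketitle

\section{Introduction}

In the model of Cucker and Smale \cite{CS}, individuals adjust their velocities to one another at a rate that decreases with distance. When noise and local alignment are strong, Karper, Mellet and Trivisa \cite{KMT} showed that the macroscopic description is an Euler system with linear pressure. In one space dimension it reads
\begin{equation}\label{E}
\begin{cases}
\partial_t\rho+\partial_x m=0,\\
\partial_t m+\partial_x\left(m^2/\rho+p\right)=\rho\,K*m-m\,K*\rho,
\end{cases}
\qquad p=\alpha^2\rho,\quad\alpha>0,
\end{equation}
with density $\rho$, velocity $v$, momentum $m=\rho v$ and interaction kernel $K$. A flock of finite extent is described by initial data such that
\begin{equation}\label{data}
(\rho_0,m_0)\in BV(\R),\qquad (\rho_0,m_0)=0\ \text{ outside }[a_0,b_0],\qquad \essinf_{[a_0,b_0]}\rho_0>0.
\end{equation}
We set $M=\int\rho_0\,dx$ and $\bar v=M^{-1}\int m_0\,dx$.

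For $K\equiv1$, Amadori and Christoforou \cite{AC1} introduced entropy weak solutions \emph{with concentration} and proved their global existence for all data \eqref{data}. They obtained flocking under a condition on the data, which they later removed \cite{AC2}. With a constant kernel the source reduces to a local friction, and both papers rely on this. They ask in \cite[Section 1]{AC1} whether their existence and flocking theorems hold for other kernels, in particular for
\begin{equation}\label{CSk}
K(x)=(1+x^2)^{-\beta/2},\qquad\beta\ge0.
\end{equation}

Large periodic $BV$ solutions were constructed in \cite{ACC1}, again for a constant kernel. For integrable kernels with a positive lower bound and general pressure laws, Amadori, Christoforou and Cipollone \cite{ACC2} recently proved exponential decay in $L^2$ of periodic entropy solutions. They assume that a solution exists and that its density is uniformly bounded from above and below, and they announce an existence result for positive kernels. Small smooth periodic solutions are treated in \cite{Choi}. Finite-energy solutions on the line, for polytropic and related pressure laws, are obtained by vanishing viscosity in \cite{CCYZ}.

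In this article we answer the question of \cite{AC1}. On the line we assume that
\begin{equation}\label{K}
K\ge0\text{ is continuous, even and non-increasing on }[0,\infty),\qquad K_0:=K(0)>0.
\end{equation}
The momentum in \cite{AC1} has two atoms, placed at the ends of the support $I(t)=[a(t),b(t)]$:
\[
\widehat m=m+P_b\,\delta_{b(t)}-P_a\,\delta_{a(t)}.
\]
To extend that notion to a general kernel, we replace $m$ by $\widehat m$ on the right-hand side of \eqref{E}. We write
\[
\ell=b-a,\quad \psi=K*\rho,\quad \Psi=\Phi*\rho,\quad F=K*(\widehat m-m),\qquad \Phi(x)=\int_0^xK(s)\,ds.
\]
Subscripts $a$ and $b$ on a function denote its traces from inside $I(t)$.

\begin{definition}\label{def}
A pair $(\rho,m)\in C([0,\infty);L^1(\R))$ that attains the data \eqref{data} is an entropy weak solution with concentration if the following holds.

(a) There are locally Lipschitz curves $a<b$, starting at $a_0$ and $b_0$, such that $(\rho,m)=0$ outside $I(t)$. The total variation of $(\rho,m)(\cdot,t)$ and $\|1/\rho\|_{L^\infty(I(t))}$ are locally bounded in $t\ge0$.

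(b) The weights solve
\begin{equation}\label{P}
P_a'=p_a-\psi_aP_a,\qquad P_b'=p_b-\psi_bP_b,
\end{equation}
with $P_a(0)=P_b(0)=0$.

(c) Let $\Omega=\{t>0,\ a(t)<x<b(t)\}$ and $\mathcal S=\rho\,K*\widehat m-\psi m$. For all $\phi\in C_0^\infty(\R\times(0,\infty))$,
\begin{gather*}
\iint_\Omega\{\rho\phi_t+m\phi_x\}\,dxdt=0,\\
\iint_\Omega\Big\{m\phi_t+\Big(\frac{m^2}\rho+p\Big)\phi_x+\mathcal S\phi\Big\}\,dxdt=\int_0^\infty(p_b\phi_b-p_a\phi_a)\,dt.
\end{gather*}

(d) Every convex entropy $\eta(\rho,m)$, with flux $q$, satisfies $\partial_t\eta+\partial_xq\le\eta_m\mathcal S$ in $\mathcal D'(\Omega)$.

The solution is called \emph{uniformly positive} if $\essinf_\Omega\rho>0$.
\end{definition}

For constant $K$, uniformly positive solutions are solutions in the sense of \cite{AC1}, with the entropy inequality written as in \cite[Definition 2.1]{AC2}. We keep uniform positivity separate because of Theorem~\ref{T2} below.

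The definition does not say which waves enter through $a$ and $b$. The construction in \cite{AC1} absorbs the outgoing waves and emits none. At $a$, the incoming Riemann invariant $v+\alpha\ln\rho$ is then driven by the force $\mathcal S_a/\rho_a=F_a-\Psi_a'$, and it also drops whenever a shock exits. The behavior at $b$ is symmetric. Accordingly, we call a solution \emph{non-reflecting} if, for a.e.\ $t>0$,
\begin{equation}\label{NR}
\Big[v_a+\alpha\ln\rho_a+\Psi_a\Big]_0^t\le\int_0^tF_a\,ds,\qquad
\Big[v_b-\alpha\ln\rho_b+\Psi_b\Big]_0^t\ge\int_0^tF_b\,ds.
\end{equation}
Our first result concerns global existence.

\begin{theorem}\label{T1}
Assume \eqref{K}. For all data \eqref{data} there is a global non-reflecting entropy weak solution with concentration. Every solution in the sense of Definition~\ref{def} satisfies
\begin{equation}\label{cons}
\int\rho\,dx=M,\qquad\int m\,dx+P_b-P_a=M\bar v\qquad\text{for all }t\ge0.
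\end{equation}
\end{theorem}

We turn to the long-time behavior. Let $\osc v(t)$ be the essential oscillation of $v(\cdot,t)$ on $I(t)$.

\begin{definition}[\cite{AC1}]
A solution admits \emph{time-asymptotic flocking} if $\ell(t)$ is bounded and $\osc v(t)\to0$ as $t\to\infty$.
\end{definition}

For constant kernels, the solutions constructed in \cite{AC1} always flock \cite{AC2}. This property is lost for every $\beta>0$ in \eqref{CSk}, whatever the data.

\begin{theorem}\label{T2}
Assume \eqref{K} and that $K(x)<K_0$ for $x\ne0$. Then every non-reflecting solution satisfies
\[
\essinf_\Omega\rho=0\qquad\text{and}\qquad\sup_{t\ge0}\,\{\ell(t)+\osc v(t)\}=\infty.
\]
In particular, it does not admit time-asymptotic flocking.
\end{theorem}

The obstruction lies in the boundary rule. Within Definition~\ref{def}, uniform positivity and unconditional flocking can be recovered for every $\beta\ge0$.

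\begin{theorem}\label{T3}
Assume \eqref{K} and that $K$ is of class $C^{1,1}$ near the origin. For all data \eqref{data} there is $\ell_*>0$ with the following property. For each $\ell_1\in(0,\ell_*]$, there is a uniformly positive entropy weak solution with concentration that has uniformly bounded total variation and admits time-asymptotic flocking. More precisely, there are $T_1,C,c>0$ and a positive $\rho_*\in C^1[0,\ell_1]$ such that, for $t\ge T_1$, one has $\ell(t)=\ell_1$ and
\[
\tv\{v;(a,b)\}+\|v-\bar v\|_{L^\infty(a,b)}+\|\rho-\rho_*(\cdot-a)\|_{L^\infty(a,b)}\le Ce^{-ct}.
\]
\end{theorem}

\begin{remark}\rm
These solutions are selected by prescribing the boundaries, which first approach each other and then travel with speed $\bar v$. The smallness of $\ell_1$ is used in the proof, and we make no claim about flocks of large final length. The theorem also shows that, even for $K\equiv1$, the entropy condition and sharp fronts at the vacuum allow a continuum of solutions. The uniqueness expected in \cite[Section 1]{AC1} therefore requires an additional boundary condition.
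\end{remark}

On a circle there is no boundary rule to choose, and alignment holds however short the range of the kernel.

\begin{theorem}\label{T4}
Let $\T=\R/\ell\mathbb Z$ and let $K\in BV(\T)$ be even and non-negative, with $\int_\T K>0$. Let $(\rho_0,m_0)\in BV(\T)$ with $\essinf\rho_0>0$. Then \eqref{E} has a global entropy weak solution on $\T$ such that, for some $C,c>0$,
\[
\tv\{\ln\rho(\cdot,t)\}+\tv\{v(\cdot,t)\}\le Ce^{-ct},\qquad t\ge0.
\]
Hence $(\rho,v)\to(M/\ell,\bar v)$ exponentially fast in $L^\infty(\T)$.
\end{theorem}

For linear pressure and $BV$ kernels, this supplies the solution and the density bounds assumed in \cite{ACC2}. It also removes the positive lower bound on $K$ and improves the decay from $L^2$ to $BV$. The unbounded kernels and general pressures of \cite{ACC2} are not covered.

We measure waves by Nishida's functional \cite{N}; see also \cite{PRV}. The Lagrangian setting, the splitting with absorbing boundaries and the counting of exiting waves follow \cite{AC1}. We apply them to $v+\Psi$ instead of $v$. This variable is known from the pressureless theory \cite{CCTT,LT}, and here it turns alignment into a source whose variation is bounded by the mass alone. The atoms are controlled by a maximum principle for \emph{ordered pairs} of Riemann invariants. To obtain decay in $BV$ we use Dafermos' idea of redistributing the damping \cite{Dred}, which Lemma~\ref{Ld}(d) makes available for large data. The second entropy in Section~\ref{S6} is the one of Bresch--Desjardins type used for alignment models in \cite{CDS}. For connectivity arguments with short-range kernels, see \cite{MPT}.

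The paper is organized as follows. Section~\ref{S2} contains the Lagrangian formulation and the estimates on the Riemann problem. Section~\ref{S3} sets up one approximation scheme for three types of boundary conditions. Theorem~\ref{T1} is proved in Section~\ref{S4}, Theorems~\ref{T2} and~\ref{T3} in Section~\ref{S5}, and Theorem~\ref{T4} in Section~\ref{S6}. Two technical lemmas are proved in the Appendix.

\section{Set up of the problem}\label{S2}

By a Galilean transformation, we assume from now on that $\bar v=0$.

\subsection{Lagrangian coordinates}
All the systems that we use have the form
\begin{equation}\label{B}
\partial_tu-\partial_yv=uf,\qquad\partial_tv+\partial_yp=g,\qquad p=\alpha^2/u,\quad y\in(0,M),
\end{equation}
with $f,g$ bounded on bounded time intervals. By an \emph{entropy solution} we mean a distributional solution $U=(u,v)$, continuous in time with values in $L^1$, such that $\ln u$ and $v$ are bounded in $BV(0,M)$ locally uniformly in $t$, and
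\[
\partial_t\eta+\partial_yq\le\eta_u\,uf+\eta_v\,g
\]
for all convex entropy pairs. Such a solution is locally Lipschitz in time with values in $L^1$. For any Lipschitz function $\varphi(y,t)$, cutting off near $y=0,M$ gives
\begin{equation}\label{green}
\frac d{dt}\int v\varphi\,dy=\int(v\varphi_t+p\varphi_y+g\varphi)\,dy+p_a\varphi_a-p_b\varphi_b,
\end{equation}
where the subscripts now denote traces at $0+$ and $M-$. A similar identity holds for $u$.

A distributional solution with this regularity is locally $BV$ in $(y,t)$. By Vol'pert's chain rule, its entropy production is concentrated on the jump set; see \cite[Chapters 1, 4 and 8]{Dbook}. Hence the entropy inequalities hold if and only if almost every jump is a Lax shock, that is, $v$ decreases across it from left to right. This criterion gives at once the following lemma.

\begin{lemma}\label{Lshift}
Let $(u,v)$ be an entropy solution of \eqref{B} and let $\Gamma(y,t)$ be locally Lipschitz. Then $(u,v-\Gamma)$ is an entropy solution with sources $f+\Gamma_y/u$ and $g-\Gamma_t$.
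\end{lemma}

Given $u$, the positions are determined up to a translation by $x(y)-x(y')=\int_{y'}^yu$, with $a=x(0)$ and $b=x(M)$. Writing $x'=x(y')$ and $v'=v(y')$ inside integrals, we have
\begin{align*}
\psi&=\int K(x-x')\,dy',&\Psi&=\int\Phi(x-x')\,dy',\\
G&:=\int K(x-x')(v'-v)\,dy',&F&=P_bK(b-x)-P_aK(x-a).
\end{align*}
These functions of $y$ depend only on $U$ and $P=(P_a,P_b)$. Set $S=P_a+P_b$. If $P_a,P_b\ge0$, then \eqref{K} implies
\begin{equation}\label{basic}
\begin{gathered}
0\le\psi\le MK_0,\qquad\tv\psi\le2MK_0,\\
F\text{ is non-decreasing in }y,\qquad F_b-F_a=(K_0-K(\ell))\,S.
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{Psi}
\Psi_y=u\psi,\qquad\text{and}\qquad\Psi_t=-G\quad\text{whenever }u_t=v_y.
\end{equation}

\begin{lemma}\label{Lequiv}
Solutions in the sense of Definition~\ref{def} correspond, through $y=\int_{-\infty}^x\rho$ and $u=1/\rho$, to entropy solutions of
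\begin{equation}\label{Lag}
\partial_tu-\partial_yv=0,\qquad\partial_tv+\partial_yp=G+F,
\end{equation}
coupled with \eqref{P}. They satisfy $a'=v_a$, $b'=v_b$ and \eqref{cons}.
\end{lemma}

\begin{proof}
Given a solution of \eqref{Lag}, let $x(y,t)$ be defined by $x_y=u$, $x_t=v$ and $x(0,0)=a_0$. Then $a=x(0,\cdot)$ and $b=x(M,\cdot)$ have derivatives $v_a$ and $v_b$. On bounded time intervals, $(y,t)\mapsto(x,t)$ is bi-Lipschitz onto $\Omega$. Conversely, the first identity in Definition~\ref{def}(c) gives $y_x=\rho$ and $y_t=-m$, which defines the inverse map.

For $\varphi(y,t)=\phi(x(y,t),t)$ we have $\varphi_t=\phi_t+v\phi_x$ and $\varphi_y=u\phi_x$. Also $dy=\rho\,dx$ and $\mathcal S=\rho(G+F)$. Thus the identities in (c) become $\iint\varphi_t\,dydt=0$ and the time integral of \eqref{green}. The entropy inequalities transform in the same way, since convex entropies correspond under $\eta(\rho,m)=\rho\,\tilde\eta(1/\rho,m/\rho)$; see \cite{W}. Finally, $\int G\,dy=0$ and $\int F\,dy=\psi_bP_b-\psi_aP_a$. So \eqref{green} with $\varphi=1$ gives $\frac d{dt}\int v\,dy=P_a'-P_b'$.
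\end{proof}

\subsection{The Riemann problem}
Let $f=g=0$. Set $h(\eps)=\eps$ for $\eps\ge0$ and $h(\eps)=\sinh\eps$ for $\eps<0$. Any two states $U_l,U_r$ are joined by a $1$-wave and a $2$-wave, whose strengths are determined by
\begin{equation}\label{RP}
\eps_2-\eps_1=\sigma:=\frac12\ln\frac{u_l}{u_r},\qquad h(\eps_1)+h(\eps_2)=\nu:=\frac{v_r-v_l}{2\alpha}.
\end{equation}
Positive strengths correspond to rarefactions and negative ones to shocks; see \cite{N} or \cite[Proposition 2.1]{AC1}. We put
\[
d(U_l,U_r)=D(\sigma,\nu):=|\eps_1|+|\eps_2|.
\]

\begin{lemma}\label{Ld}
(a) One has
\[
D(\sigma,\nu)=\max\Big\{|\sigma|,\ \nu,\ 2\arsinh\frac{-\nu}{2\cosh(\sigma/2)}\Big\}\ge|h^{-1}(\nu)|.
\]

(b) $d(U_1,U_3)\le d(U_1,U_2)+d(U_2,U_3)$.

(c) $|D(\sigma,\nu)-D(\sigma',\nu')|\le|\sigma-\sigma'|+|\nu-\nu'|$.

(d) If $D(\sigma,\nu)\le N$ and $0\le(1+N)\theta_1\le\theta_2<1$, then
\[
D\big((1-\theta_1)\sigma,(1-\theta_2)\nu\big)\le(1-\theta_1)D(\sigma,\nu).
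\]
\end{lemma}

Part (b) is Nishida's lemma. The proof is given in Appendix~\ref{A1}.

Consider the Riemann invariants $w=v-\alpha\ln u$ and $z=v+\alpha\ln u$. From left to right, $w$ changes by $2\alpha(h(\eps_1)-\eps_1)\le0$ across a $1$-wave, and $z$ changes by $2\alpha(h(\eps_2)-\eps_2)\le0$ across a $2$-wave. Both are non-decreasing across rarefactions. Therefore
\begin{equation}\label{fan}
\begin{aligned}
&w\le w(U_l),\quad z\ge z(U_l)&&\text{inside a $1$-rarefaction},\\
&w\le w(U_l),\quad z\ge z(U_r)&&\text{at the middle state},\\
&w\le w(U_r),\quad z\ge z(U_r)&&\text{inside a $2$-rarefaction}.
\end{aligned}
\end{equation}

\section{Construction of weak solutions}\label{S3}

In this section, $[0,M]$ may be replaced by any compact interval.

\subsection{The functionals}
A \emph{profile} is a function $U:[0,M]\to(0,\infty)\times\R$, defined at every point, with $\ln u$ and $v$ of bounded variation. Its end values serve as boundary states and may differ from its traces. A set of profiles is \emph{bounded} if $\ln u$ and $v$ are bounded in supremum norm and in variation. We define
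\begin{align*}
L(U)&=\sup_{0\le y_0<\dots<y_k\le M}\ \sum_{i=1}^kd\big(U(y_{i-1}),U(y_i)\big),\\
R(U)&=\sup_{0\le y_1\le y_2\le M}\big\{w(U(y_1))-z(U(y_2))\big\}.
\end{align*}
Taking $y_1=y_2$ shows that $-2\alpha\ln u\le R(U)$. If $\tv^+$ denotes the positive variation, Lemma~\ref{Ld} yields
\begin{equation}\label{LTV}
\begin{gathered}
\tv\ln u\le2L,\qquad\tv^+v\le2\alpha L,\qquad\tv v\le2\alpha\sinh L,\\
L\le\tfrac12\tv\ln u+\tfrac1{2\alpha}\tv v.
\end{gathered}
\end{equation}

We use three boundary conditions:
\begin{itemize}
\item[(A)] \emph{absorbing}: the profile is continued to $\R$ by its end values, and the solution is then restricted to $[0,M]$;
\item[(W)] \emph{walls}: the end values of $v$ are fixed constants, and the traces of $v$ equal them for a.e.\ $t$;
\item[(P)] \emph{periodic}: $U(0)=U(M)$, and the equations hold on $\R/M\mathbb Z$.
\end{itemize}

\begin{lemma}\label{Lhom}
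Let $U^0$ be a profile compatible with one of these conditions, and let $B\ge\sup|\ln u^0|+2L(U^0)$. For $0\le t\le Me^{-B}/(10\alpha)$, the homogeneous system has an entropy solution with data $U^0$, represented by profiles $U(t)$ that obey the boundary condition and satisfy
\[
L(U(t))\le L(U^0),\qquad|\ln u|\le B,\qquad|v|\le\sup|v^0|+2\alpha\sinh L(U^0).
\]
In case {\rm(A)}, with $\lambda=\alpha e^{-B}/2$ and for $y_0\in[0,M]$, one also has
\begin{gather}
d\big(U^0(0),U(0,t)\big)+L(U(t))\le L(U^0),\qquad R(U(t))\le R(U^0),\label{abs1}\\
\sup_{y\le y_0+\lambda t}w(U(t))\le\sup_{y\le y_0}w(U^0),\qquad
\inf_{y\ge y_0-\lambda t}z(U(t))\ge\inf_{y\ge y_0}z(U^0).\label{abs2}
\end{gather}
\end{lemma}

The proof is given in Appendix~\ref{A2}.

\subsection{Approximate solutions}
Let $f,g$ be functions on $[0,M]$ that depend on $(U,P)$. We assume that, for $(U,P)$ in bounded sets, they are bounded in supremum norm and in variation and are continuous from $L^1\times\R^2$ to $L^1$. We require $g(0)=g(M)=0$ in case (W), and periodicity in case (P), where $P$ is omitted. These properties are immediate for the sources used below.

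Fix a small $\DT>0$, with $MK_0\DT\le1/2$ when $P$ is present, and let $t^n=n\DT$. Given $(U^n,P^n)$, we first set
\begin{equation}\label{step}
U^{n+}=\big(u^n(1+\DT f^n),\ v^n+\DT\,g^n\big).
\end{equation}
On $(t^n,t^{n+1}]$ we take the solution of Lemma~\ref{Lhom} with data $U^{n+}$, and we call its final profile $U^{n+1}$. Using its traces, we put
\[
P_a^{n+1}=(1-\DT\,\psi_a^n)P_a^n+\int_{t^n}^{t^{n+1}}p_a\,dt,
\]
and likewise for $P_b$. Non-negative weights remain non-negative.

\begin{lemma}\label{Lstep}
Let $(U^n,P^n)$ lie in a bounded set, with $L(U^n)\le N$. Suppose that $f=\delta/u+f_1$ and $g=-\gamma v+g_1$, where the constants $\delta,\gamma\ge0$ satisfy $\delta(1+N)\sup(1/u^n)\le\gamma$. Then, for small $\DT$,
\[
L(U^{n+})\le\Big(1-\DT\,\delta\inf\frac1{u^n}\Big)L(U^n)+\DT\Big(\frac12\tv f_1+\frac1{2\alpha}\tv g_1\Big)+C\DT^2.
\]
\end{lemma}

\begin{proof}
Up to a term of variation $O(\DT^2)$, the step \eqref{step} replaces $\ln u$ by $(\ln u+\DT\,\delta/u)+\DT f_1$. By the mean value theorem, the increment of the bracket between two points is $1-\theta_1$ times that of $\ln u$, where $\theta_1=\DT\,\delta/\tilde u$ for an intermediate value $\tilde u$. Apply Lemma~\ref{Ld}(d) with $\theta_2=\gamma\DT$, use Lemma~\ref{Ld}(c) for the remaining terms, and sum over a partition.
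\end{proof}

\subsection{Convergence}
The next statement allows us to close the $BV$ estimates by means of identities that are known only for the limit.

\begin{proposition}\label{Pconv}
Let $T\in(0,\infty]$ and $N\in(L(U^0),\infty]$. Assume that, for each finite $T'\le T$, the pairs $(U^n,P^n)$ with $t^n\le T'$ and $\max_{j\le n}L(U^j)\le N$ lie in a bounded set independent of small $\DT$.

(i) There is $T^*\in(0,T]$, equal to $T$ if $N=\infty$, such that a sequence of approximations converges in $L^1\times\R^2$, locally uniformly on $[0,T^*)$. The limit is an entropy solution of \eqref{B}, \eqref{P}, which satisfies the boundary condition in cases {\rm(W)} and {\rm(P)}. It extends to $t=T^*$ if $T^*$ is finite.

(ii) Suppose also that $N<\infty$ and that those pairs satisfy
\begin{equation}\label{one}
L(U^{n+})\le(1-\kappa\DT)L(U^n)+\DT\,\omega(U^n,P^n)+C_{T'}\DT^2,
\end{equation}
where $\kappa\ge0$ and $\omega$ is continuous on $L^1\times\R^2$. Along the limit, define $\Lambda$ by
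\[
\Lambda'=-\kappa\Lambda+\omega(U,P),\qquad\Lambda(0)=L(U^0).
\]
Then $U(t)$ is represented by a profile that obeys the boundary condition and has $L(U(t))\le\min\{N,\Lambda(t)\}$. Moreover, $T^*<T$ implies $\Lambda(T^*)\ge N$.
\end{proposition}

\begin{proof}
Stop the scheme at $T$, or earlier at the first $t^n$ with $L(U^n)>N$. If $T=\infty$, we use horizons $T'\to\infty$ and a diagonal argument. Before the stopping time, $L$ grows by at most $C\DT$ per step. So, along a subsequence, the stopping times tend to some $T^*>0$.

The approximations are bounded in $BV$. By the equations, they satisfy $\|U(t)-U(s)\|_{L^1}\le C(|t-s|+\DT)$, and a similar bound holds for $P$. Helly's theorem gives a convergent subsequence. Between time steps, the homogeneous equations and entropy inequalities hold exactly. The jumps at the times $t^n$ contribute
\[
\sum_n\DT\int\big(\eta_u\,u^nf^n+\eta_v\,g^n\big)\varphi(y,t^n)\,dy+O(\DT),
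\]
which converges to the required source term by the continuity of $f$ and $g$.

Next, apply \eqref{green} with $\varphi=y/M$ on each time strip and sum. This expresses $\int_0^tp_b\,ds$ through integrals over $(0,M)$, which converge to the same expression for the limit. Hence $\int_0^tp_b\,ds$ converges to the integral of the trace of the limit. The same argument applies to $p_a$, $v_a$ and $v_b$. This gives \eqref{P} and the wall condition.

For (ii), combine \eqref{one} with $L(U^{n+1})\le L(U^{n+})$. The discrete Gronwall lemma gives $\limsup L(U^n)\le\Lambda(t)$ whenever $t^n\to t$, up to and including the stopping index. This proves the last assertion. The bound on $L(U(t))$ follows from Helly's theorem, since $L$ is lower semicontinuous under pointwise convergence.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

By \eqref{Psi}, the variable $\tilde v=v+\Psi$ should solve
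\begin{equation}\label{tilde}
\partial_tu-\partial_y\tilde v=-u\psi,\qquad\partial_t\tilde v+\partial_yp=F.
\end{equation}
We run the scheme for $U=(u,\tilde v)$ with condition (A) and
\[
f=-\psi\ \text{ on }(0,M),\qquad f(0)=f(M)=0,\qquad g=F\ \text{ on }[0,M].
\]
The end values of the initial profile are its one-sided limits. In this section $L,R,w,z$ refer to $(u,\tilde v)$. Fix $T<\infty$, and let $C_T$ denote constants independent of $\DT$.

\smallskip
\textbf{Step 1: Upper bound on the density.}
Since $F$ is non-decreasing, adding $\DT F$ to $\tilde v$ cannot increase $w(y_1)-z(y_2)$ when $y_1\le y_2$. The step \eqref{step} changes $\ln u$ by at most $2MK_0\DT$. By \eqref{abs1},
\[
R(U(t))\le R(U^n)+4\alpha MK_0\DT,\qquad t^n<t\le t^{n+1}.
\]
Thus $p\le C_T$ up to time $T$, and hence $0\le P_a^n,P_b^n\le C_T$.

\smallskip
\textbf{Step 2: Bounds on the total variation.}
By \eqref{basic} and Step 1, we have $\tv\ln(1+\DT f)\le8MK_0\DT$ and $\tv F\le C_T$. Lemma~\ref{Ld}(c) gives $L(U^{n+})\le L(U^n)+C_T\DT$. Summing \eqref{abs1}, we find
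\[
L(U^n)+\sum_{j<n}d\big(U^{j+}(0),U^{j+1}(0)\big)\le C_T.
\]
The step \eqref{step} leaves $u(0)$ unchanged and moves $\tilde v(0)$ by at most $C_T\DT$. Therefore $\ln u^n(0)$ and $\tilde v^n(0)$ are bounded, and by \eqref{LTV} the iterates lie in a bounded set. In particular, the scheme is defined up to time $T$ for small $\DT$, and a single $\lambda>0$ serves in \eqref{abs2} for all steps.

\smallskip
\textbf{Step 3: Passage to the limit.}
Proposition~\ref{Pconv}(i), with $N=T=\infty$, gives a global entropy solution of \eqref{tilde}, \eqref{P}. The function $\Psi$ is locally Lipschitz, because $u$ is locally Lipschitz in time with values in $L^1$. Set $v=\tilde v-\Psi$. By Lemma~\ref{Lshift}, $(u,v)$ is an entropy solution with sources $0$ and $F-\Psi_t$. In particular $u_t=v_y$, so $\Psi_t=-G$ and \eqref{Lag} holds. Lemma~\ref{Lequiv} now provides the Eulerian solution and \eqref{cons}.

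\smallskip
\textbf{Step 4: The boundary inequalities.}
Since $f(0)=0$, estimate \eqref{abs2} with $y_0=0$ yields
\[
w(U^j(0))\le w(U^0(0))+\DT\sum_{i<j}F_a^i.
\]
Iterating \eqref{abs2} from $t^j$ to $t^n$, we also obtain
\[
w(U^n(y))\le w(U^j(0))+C_T(t^n-t^j)\qquad\text{for }y\le\lambda(t^n-t^j).
\]
In the limit, for $0<s<t\le T$ and a.e.\ $y<\lambda(t-s)$,
\[
w(U(y,t))\le w(U^0(0))+\int_0^sF_a\,d\tau+C_T(t-s).
\]
Letting $y\to0$ and then $s\to t$ gives the first inequality in \eqref{NR}. The second follows in the same way from the bound on $z$. \qed

\section{Time-asymptotic flocking}\label{S5}

\subsection{Non-reflecting boundaries: Proof of Theorem~\ref{T2}}
Suppose, for contradiction, that a non-reflecting solution satisfies one of the following:
\[
\text{(I)}\ \ \essinf_\Omega\rho>0,\qquad\qquad\text{(II)}\ \ \sup_t\{\ell+\osc v\}<\infty.
\]
In both cases $\ell\le\bar\ell$ for some $\bar\ell$, so $\Psi$ is bounded. Below, $C$ is independent of time. Set
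\begin{gather*}
\Pi=p_a+p_b,\qquad X=\frac1M\int x\,dy,\\
J=\int_0^t(F_b-F_a)\,ds,\qquad\vartheta=\frac12\int_0^t(F_a+F_b)\,ds.
\end{gather*}
By \eqref{basic}, $J$ is non-decreasing and $|F-\vartheta'|\le J'/2$. Condition \eqref{NR} gives
\begin{equation}\label{NR2}
v_a-\vartheta+\alpha\ln\rho_a\le C-\frac J2,\qquad\vartheta-v_b+\alpha\ln\rho_b\le C-\frac J2.
\end{equation}
Adding these inequalities, we get
\begin{equation}\label{ell}
\ell'\ge J-C+\alpha\ln(\rho_a\rho_b).
\end{equation}
Hence $\ell'\ge-C$ in case (I). This also holds in case (II), where $|\ell'|\le\osc v$.

\smallskip
\textbf{Step 1: A virial inequality.}
Let $\Theta(r)=\int_0^rsK(s)\,ds$. By symmetry,
\[
\int G\,(x-X)\,dy=-\frac12\frac d{dt}\iint\Theta(x-x')\,dydy'.
\]
Also $\int F\,(x-X)\,dy\ge0$, because $F$ and $x$ are both non-decreasing, and $\int v(v-X')\,dy\ge0$. So \eqref{green} with $\varphi=x-X$ gives
\[
\frac d{dt}\Big[\int v\,(x-X)\,dy+\frac12\iint\Theta(x-x')\,dydy'\Big]\ge\alpha^2M-\ell\,\Pi.
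\]
Since $x-X$ has zero mean, it follows that, for all $t>0$ and $k\in\R$,
\begin{equation}\label{vir}
\int_0^t\ell\,\Pi\,ds\ge\alpha^2Mt-C-\bar\ell\int|v(y,t)-k|\,dy.
\end{equation}

\smallskip
\textbf{Step 2: $J$ tends to infinity.}
Assume that $J$ is bounded, and let
\[
\mathcal E=\int\Big\{\frac12(v-\vartheta)^2-\alpha^2\ln\frac{Mu}{\bar\ell}\Big\}dy.
\]
By Jensen's inequality, $\mathcal E\ge\frac12\int(v-\vartheta)^2dy$. We use the entropy inequality for $(u,v-\vartheta)$, the sign $\int(v-\vartheta)G\,dy\le0$, and \eqref{NR2}:
\begin{align*}
\mathcal E'&\le p_a(C-\alpha\ln\rho_a)+p_b(C-\alpha\ln\rho_b)+\frac{J'}2\int|v-\vartheta|\,dy\\
&\le C-\Pi+J'(M+\mathcal E).
\end{align*}
Gronwall's lemma yields $\mathcal E(t)+\int_0^t\Pi\,ds\le C_1(1+t)$. Take $k=\vartheta(t)$ in \eqref{vir} and set $r=\alpha^2M/(2C_1)$. Then
\[
\bar\ell\int_0^t\mathbf 1_{\{\ell\ge r\}}\Pi\,ds\ge\frac{\alpha^2M}2\,t-C\sqrt{1+t}\longrightarrow\infty.
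\]
Since $\ell'\ge-C$, there is $\tau>0$ such that $\ell(s)\ge r$ implies $\ell\ge r/2$ on $[s,s+\tau]$. By \eqref{P}, $S(t)\ge\int_0^te^{-MK_0(t-s)}\Pi(s)\,ds$. Hence \eqref{basic} and Fubini's theorem give
\[
\lim_{t\to\infty}J(t)\ge\tau e^{-MK_0\tau}\big(K_0-K(r/2)\big)\int_0^\infty\mathbf 1_{\{\ell\ge r\}}\Pi\,ds=\infty.
\]
This is a contradiction, so $J\to\infty$. In case (I), \eqref{ell} then gives $\ell'\to\infty$, which is impossible.

\smallskip
\textbf{Step 3: Case (II).}
Set $A_a=X'-\int_0^tF_a\,ds$ and $A_b=\int_0^tF_b\,ds-X'$, so that $A_a+A_b=J$. Since $|v-X'|\le C$, condition \eqref{NR} gives
\[
p_a\le Ce^{-A_a/\alpha},\qquad p_b\le Ce^{-A_b/\alpha}.
\]
Moreover, $MA_a'=p_a-p_b+\int(F-F_a)\,dy\ge p_a-p_b$. For any fixed level $k$, we obtain
\[
M\frac d{dt}\min\{A_a,k\}\ge\mathbf 1_{\{A_a<k\}}\,p_a-Ce^{(k-J)/\alpha}.
\]
The last term tends to zero by Step 2, and $\min\{A_a,k\}\le k$. Thus $\int_0^t\mathbf 1_{\{A_a<k\}}p_a\,ds=o(t)$. At the remaining times, $p_a\le Ce^{-k/\alpha}$. As $k$ is arbitrary, $\int_0^tp_a\,ds=o(t)$, and by symmetry $\int_0^t\Pi\,ds=o(t)$. This contradicts \eqref{vir} with $k=X'(t)$. \qed

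\subsection{Compression with bounded variation}
We now assume the hypotheses of Theorem~\ref{T3}. The function $\widetilde K=K_0-K$ satisfies $\widetilde K(x)\le C|x|$ on $\R$. Near the origin, $\widetilde K=O(x^2)$, $\widetilde K'=O(|x|)$ and $\widetilde K''=O(1)$. We have
\begin{equation}\label{Fsplit}
F=K_0(P_b-P_a)+P_a\widetilde K(x-a)-P_b\widetilde K(b-x).
\end{equation}
Let $\|\cdot\|$ denote the sum of the supremum norm and the variation on the open interval. Setting a function equal to zero at the end points gives it a variation of at most $2\|\cdot\|$.

Suppose that the midpoint $x_c$ of $I(t)$ is at rest, and let
\[
Q=\int v\,(x-x_c)\,dy+\frac\ell2S.
\]
When \eqref{green} is combined with \eqref{P}, the traces of the pressure cancel:
\begin{equation}\label{Q}
\begin{aligned}
Q'={}&\int\big\{v^2+G\,(x-x_c)\big\}dy+\alpha^2M+\frac{\ell'}2S\\
&-P_a\int(x-a)K(x-a)\,dy-P_b\int(b-x)K(b-x)\,dy.
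\end{aligned}
\end{equation}

\begin{lemma}\label{Lcomp}
Let $\ell_0=b_0-a_0$. There are $V$ and $C$ such that, for every $\ell_1\in(0,\ell_0)$, problem \eqref{Lag}, \eqref{P} has an entropy solution with $v_a=V$ and $v_b=-V$ up to the time $T_1=(\ell_0-\ell_1)/(2V)$, and
\[
\tv\ln u+\|v\|+|Q|\le C\qquad\text{on }[0,T_1].
\]
\end{lemma}

\begin{proof}
In this proof, constants are independent of $V\ge1$ and $\ell_1$. We use condition (W) with $f=0$, with $g=G+F$ on $(0,M)$, and with $g=0$ at the end points. The boundary states have velocities $V$ and $-V$. We choose them so that each is joined to the adjacent trace of the data by a single wave. Since shocks have $h=\sinh$, we get $L(U^0)\le C+2\ln V$.

Take $N=V$, with $V$ large, and $T=T_1$. While $L\le V$, the iterates are bounded, because $\int u^n\,dy=\ell_0-2Vt^n\in[\ell_1,\ell_0]$. Furthermore,
\[
\tv v=2\tv^+v+2V\le CV
\]
by \eqref{LTV}. Hence $\|v\|\le CV$, and $\|G\|\le CV$ because $\tv K\le2K_0$. By \eqref{Fsplit} and Lemma~\ref{Lstep} with $\delta=\gamma=0$, inequality \eqref{one} holds with
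\[
\kappa=0,\qquad\omega=C\big(V+|P_b-P_a|+\ell S\big).
\]
For the limit solution, \eqref{cons} gives $|P_b-P_a|\le CV$. Since $\ell'<0$, identity \eqref{Q} gives $Q'\le CV^2$. As $T_1\le\ell_0/(2V)$, we obtain $Q\le CV$, and then $0\le\ell S\le CV$. Therefore $\omega\le CV$ and
\[
\Lambda(t)\le C+2\ln V.
\]
Fix $V$ so large that the right-hand side is less than $V$. Proposition~\ref{Pconv} gives $T^*=T_1$, and the stated bounds follow.
\end{proof}

\subsection{Conclusion: Proof of Theorem~\ref{T3}}
At time $T_1$ we stop the boundaries. We translate so that $I=[0,\ell]$, with $\ell=\ell_1$ small, and restart the clock. Constants are independent of $\ell$ until the final paragraph.

\smallskip
\textbf{Step 1: The limiting profile.}
The function $\chi(s)=sK(s)+(\ell-s)K(\ell-s)$ takes values between $\ell K(\ell)$ and $\ell K_0$ on $[0,\ell]$. For $P_*\ge0$, define $F_*$ and $\rho_*$ by
\[
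F_*(s)=P_*\big(\widetilde K(s)-\widetilde K(\ell-s)\big),\qquad\alpha^2\rho_*'=\rho_*F_*,\qquad\int_0^\ell\rho_*\,ds=M.
\]
By the intermediate value theorem, we can choose $P_*$ so that
\begin{equation}\label{Pstar}
P_*\int_0^\ell\chi\rho_*\,ds=\alpha^2M.
\end{equation}
Then $P_*\le\alpha^2/(\ell K(\ell))\le C/\ell$. Consequently,
\begin{equation}\label{Fstar}
\|F_*\|\le C\ell,\qquad|F_*'|\le C,\qquad|F_*''|\le C/\ell,\qquad\tv\ln\rho_*\le C\ell^2.
\end{equation}

\smallskip
\textbf{Step 2: Redistribution of the damping.}
Introduce the material coordinate $\xi\in[0,\ell]$ by $dy=\rho_*(\xi)\,d\xi$, and set $\hat u=\rho_*u=x_\xi$. Then \eqref{Lag} becomes
\[
\hat u_t-v_\xi=0,\qquad v_t+(\alpha^2/\hat u)_\xi=G+F-F_*(\xi)/\hat u.
\]
The jumps of $v$ are unchanged, so entropy solutions correspond to entropy solutions. For $0<\delta\le MK_0/2$, put
\[
\tilde v=v+\delta(x-\xi),\qquad\gamma=MK_0-\delta.
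\]
The pair $U=(\hat u,\tilde v)$ should then solve \eqref{B} on $(0,\ell)$, with $f=\delta/\hat u-\delta$ and $g=-\gamma\tilde v+g_1$. By \eqref{Fsplit},
\begin{align*}
g_1={}&\gamma\delta(x-\xi)-\widetilde G+K_0\mathcal M+(P_a-P_*)\widetilde K(x)-(P_b-P_*)\widetilde K(\ell-x)\\
&+\big[F_*(x)-F_*(\xi)\big]+F_*(\xi)\big(1-1/\hat u\big).
\end{align*}
Here $\widetilde G$ is $G$ computed with the kernel $\widetilde K$, and $\mathcal M=\int v\,dy+P_b-P_a$.

We run the scheme for this system with walls at rest, setting $g_1=0$ at the end points. In the sources, $x=\int_0^\xi\hat u$ and $v=\tilde v-\delta(x-\xi)$. In \eqref{P}, the traces of $\alpha^2/\hat u$ are multiplied by the constants $\rho_*(0)$ and $\rho_*(\ell)$, which does not affect Section~\ref{S3}. Both parts of the scheme preserve $\int\hat u\,d\xi=\ell$. By Lemma~\ref{Lshift}, any limit has $\hat u_t=v_\xi$ and $v_a=v_b=0$. Thus $x_t=v$, and the limit solves \eqref{Lag}, \eqref{P}.

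The initial data come from Lemma~\ref{Lcomp}. At the end points we assign $\tilde v=0$ and the traces of $\hat u$. By that lemma, \eqref{LTV} and \eqref{Fstar}, we have $L(U^0)\le N_1$, with $N_1$ independent of $\ell$ and $\delta$. We now fix
\[
N=N_1+2,\qquad\delta=\frac{MK_0\,e^{-2N}}{2(1+N)},\qquad\kappa=\frac\delta2\,e^{-2N}.
\]

\smallskip
\textbf{Step 3: Decay estimates.}
While $L\le N$, we have $e^{-2N}\le\hat u\le e^{2N}$. So the iterates are bounded on bounded time intervals, and Lemma~\ref{Lstep} applies. Since $\hat u$ has mean $1$ and $\tilde v(0)=0$,
\begin{gather*}
\|\hat u-1\|+\|1-1/\hat u\|+\|v\|\le CL,\\
\|x-\xi\|\le C\ell L,\qquad\|\widetilde G\|\le C\ell^2L.
\end{gather*}
The function $F_*(x)-F_*(\xi)$ vanishes at $\xi=0$. Its derivative is
\[
F_*'(x)(\hat u-1)+F_*'(x)-F_*'(\xi),
\]
which is bounded by $CL$ in view of \eqref{Fstar}. Its norm is therefore at most $C\ell L$. Altogether,
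\[
\|g_1\|\le C\ell L+C|\mathcal M|+C\ell^2\big(|P_a-P_*|+|P_b-P_*|\big).
\]
For small $\ell$, the term $C\ell L$ is absorbed by half of the contraction in Lemma~\ref{Lstep}. Thus \eqref{one} holds with our $\kappa$ and
\[
\omega=C|\mathcal M|+C\ell^2\big(|P_a-P_*|+|P_b-P_*|\big).
\]

Consider the limit on $[0,T^*)$. By \eqref{cons}, $\mathcal M=0$, and so $|P_b-P_a|\le C\Lambda$. Setting $\widetilde Q=Q-\ell P_*$, we deduce from the definition of $Q$ that
\[
P_a-P_*=\widetilde Q/\ell+O(\Lambda),\qquad P_b-P_*=\widetilde Q/\ell+O(\Lambda).
\]
Insert these relations in \eqref{Q}, and use \eqref{Pstar} and $L\le\min\{N,\Lambda\}$:
\[
\widetilde Q'=-\frac{\widetilde Q}\ell\int\chi(x)\,dy+P_*\int\big(\chi(\xi)-\chi(x)\big)dy+O(\Lambda).
\]
The middle term is $O(\Lambda)$, since $P_*|x-\xi|\le C\Lambda$. Also $\chi\ge\ell K_0/2$ for small $\ell$. Hence
\[
|\widetilde Q|'\le-\frac{MK_0}2|\widetilde Q|+C\Lambda,\qquad\Lambda'\le-\kappa\Lambda+C\ell|\widetilde Q|+C\ell^2\Lambda.
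\]
Let $Y=\Lambda+\sqrt\ell\,|\widetilde Q|$, and recall that $|\widetilde Q(0)|\le C$ by Lemma~\ref{Lcomp}. If $\ell\le\ell_*$ and $\ell_*$ is small enough, then
\[
Y'\le-\frac\kappa2Y,\qquad Y(0)\le N_1+1<N.
\]
Proposition~\ref{Pconv} gives $T^*=\infty$ and $L(U(t))\le Ne^{-\kappa t/2}$.

It follows that $\|v\|$, $\|\hat u-1\|$ and $\|x-\xi\|$ decay exponentially. Since $\rho(x(\xi,t),t)=\rho_*(\xi)/\hat u(\xi,t)$, the density is uniformly positive, has uniformly bounded variation, and converges exponentially to $\rho_*$ in $L^\infty$. Joining this solution to that of Lemma~\ref{Lcomp} and applying Lemma~\ref{Lequiv} completes the proof. \qed

\section{The periodic problem}\label{S6}

On $\T$, the Lagrangian system is \eqref{Lag} with $F=0$ and $\int u\,dy=\ell$. The equivalence in Lemma~\ref{Lequiv} holds without boundary terms. Let $\bar\rho=M/\ell$ and $\bar K=\int_\T K$. Let $\zeta$ be the primitive in $x$ of $\rho-\bar\rho$ with zero mean, and set
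\[
\Gamma_\delta=K*\zeta-\delta\zeta.
\]
As a function of $y$, it depends only on $u$. Norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are taken in $x$. We have
\begin{equation}\label{Gy}
\partial_y\Gamma_\delta=u\big[K*(\rho-\bar\rho)-\delta(\rho-\bar\rho)\big].
\end{equation}
If $u_t=v_y$, then $\partial_t\zeta=\bar m-m$ at fixed $x$, where $\bar m(t)=\ell^{-1}\int v\,dy$. At fixed $y$, this gives
\begin{equation}\label{Gt}
\partial_t\Gamma_\delta=-G+(\bar K-\delta)(\bar m-\bar\rho v).
\end{equation}

\subsection{Decay of the entropy}
The constants in the next lemma involve no pointwise bound on the solution.

\begin{lemma}\label{Lent}
There are $C_1,c_1>0$, depending only on $K$, $\alpha$, $\ell$ and the initial data, such that every periodic entropy solution satisfies $\|\rho-\bar\rho\|_1\le C_1e^{-c_1t}$ on its interval of existence.
\end{lemma}

\begin{proof}
By \eqref{Gy}, \eqref{Gt} and Lemma~\ref{Lshift}, the pair $(u,v+\Gamma_{\bar K})$ is an entropy solution with $f=\bar K\rho-K*\rho$ and $g=0$. Define
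\begin{align*}
\mathcal E&=\int\Big\{\frac12v^2+\frac12(v+\Gamma_{\bar K})^2-2\alpha^2\ln(\bar\rho u)\Big\}dy,\\
\mathcal H&=\frac12\iint K(x-x')(v-v')^2\,dydy'.
\end{align*}
Adding the entropy inequalities for the two pairs and using Parseval's identity, we obtain
\begin{equation}\label{Ediss}
\mathcal E'\le-\mathcal H-\alpha^2\int\rho\,(\bar K\rho-K*\rho)\,dx\le-\mathcal H-\alpha^2\mu\|\rho-\bar\rho\|_2^2.
\end{equation}
Here $\mu=\inf_{j\ge1}\int K(x)(1-\cos(2\pi jx/\ell))\,dx$, which is positive by the Riemann--Lebesgue lemma. Pinsker's inequality and $\ln s\le s-1$ give
\begin{equation}\label{Eequiv}
c\|\rho-\bar\rho\|_1^2\le\mathcal E\le C\Big(\int v^2dy+\|\rho-\bar\rho\|_2^2\Big).
\end{equation}

The kernel has a positive lower bound on some arc. So, for some $n\ge2$, its $n$-fold convolution $K^{*n}$ has a positive lower bound on $\T$. Let
\[
K_\rho(x_0,x_n)=\int\prod_{i=1}^nK(x_{i-1}-x_i)\prod_{i=1}^{n-1}\rho(x_i)\,dx_1\cdots dx_{n-1}.
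\]
Replacing the factors $\rho$ by $\bar\rho$ one at a time shows that
\[
|K_\rho-\bar\rho^{\,n-1}K^{*n}|\le(n-1)\|K\|_\infty^nM^{n-2}\|\rho-\bar\rho\|_1.
\]
Hence there is $\eps_0>0$ such that $K_\rho\ge c>0$ whenever $\|\rho-\bar\rho\|_1\le\eps_0$. At such times we use $\int v\,dy=0$ and
\[
(v(x_0)-v(x_n))^2\le n\sum_{i=1}^n(v(x_{i-1})-v(x_i))^2
\]
to find
\[
2cM\int v^2dy\le\iint K_\rho(x,x')(v-v')^2dydy'\le2n^2(M\|K\|_\infty)^{n-1}\mathcal H.
\]
At all other times, $\|\rho-\bar\rho\|_2^2\ge\eps_0^2/\ell$, while $\mathcal E\le\mathcal E(0)$. In both cases $\mathcal E\le C(\mathcal H+\|\rho-\bar\rho\|_2^2)$. Then \eqref{Ediss} gives $\mathcal E'\le-c\,\mathcal E$, and \eqref{Eequiv} concludes the proof.
\end{proof}

\subsection{Conclusion: Proof of Theorem~\ref{T4}}
Let $0<\delta\le\bar K/2$ and $\gamma=(\bar K-\delta)\bar\rho$. We run the scheme with condition (P) for $U=(u,\tilde v)$, starting from $\tilde v=v_0+\Gamma_\delta$, with
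\[
f=\frac\delta u-\delta\bar\rho-K*(\rho-\bar\rho),\qquad g=-\gamma\tilde v+\gamma\Gamma_\delta.
\]
Since $\int uf\,dy=0$, the scheme preserves $\int u\,dy=\ell$. The mean of $\tilde v$ stays bounded, because $|\zeta|\le2M$. So the iterates are bounded as long as $L$ is.

Let $(u,\tilde v)$ be a limit and set $v=\tilde v-\Gamma_\delta$. The function $\Gamma_\delta$ is Lipschitz in $(y,t)$, since both $\int_0^yu$ and its inverse in $y$ are Lipschitz. By \eqref{Gy}, $u_t=v_y$. Lemma~\ref{Lshift} and \eqref{Gt} then show that $(u,v)$ is an entropy solution with $g=G-(\bar K-\delta)\bar m$. Integrating in $y$ gives $\bar m'=-\gamma\bar m$, so $\bar m\equiv0$. Thus $(u,v)$ solves the original problem, and Lemma~\ref{Lent} applies to it.

In the notation of Lemma~\ref{Lstep},
\[
\tv f_1\le\tv K\,\|\rho-\bar\rho\|_1,\qquad\tv g_1\le2\bar K^2\bar\rho\,\|\rho-\bar\rho\|_1.
\]
We may therefore take $\omega=C_0\|\rho-\bar\rho\|_1=C_0\int|1-\bar\rho u|\,dy$, with $C_0$ independent of $\delta$. Likewise, $L(U^0)\le N_1$ with $N_1$ independent of $\delta$. Choose, in this order,
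\[
N=N_1+\frac{C_0C_1}{c_1}+1,\qquad\delta=\frac{\bar Ke^{-2N}}{2(1+N)},\qquad\kappa=\delta\bar\rho\,e^{-2N}.
\]
While $L\le N$, we have $e^{-2N}\le\bar\rho u\le e^{2N}$, so Lemma~\ref{Lstep} gives \eqref{one}. By Lemma~\ref{Lent},
\[
\Lambda(t)\le N_1e^{-\kappa t}+C_0C_1\int_0^te^{-\kappa(t-s)}e^{-c_1s}\,ds\le N-1.
\]
Hence $T^*=\infty$, and $L(U(t))$ decays exponentially. By \eqref{LTV}, so do $\tv\ln u$ and $\tv\tilde v$. Finally, $\tv v\le\tv\tilde v+2\bar K\|\rho-\bar\rho\|_1$. \qed

\appendix
\section{Proofs of technical lemmas}

\subsection{Proof of Lemma~\ref{Ld}}\label{A1}
(a) For fixed $\sigma$, both strengths in \eqref{RP} increase with $\nu$. If $\nu\ge|\sigma|$, they are non-negative and $D=\nu$. If $-\sinh|\sigma|\le\nu\le|\sigma|$, they have opposite signs and $D=|\sigma|$. If $\nu\le-\sinh|\sigma|$, they are non-positive and
\[
-\nu=\sinh|\eps_1|+\sinh|\eps_2|=2\sinh(D/2)\cosh(\sigma/2).
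\]
The third entry of the maximum, which we call $D_3$, is at least $|\sigma|$ exactly in the last case. This proves the formula. The lower bound follows from $-\sinh D\le\nu\le D$.

(b) By (a), $D(\sigma,\nu)\le r$ is equivalent to
\[
|\sigma|\le r,\qquad\nu\le r,\qquad-\nu\le\sinh\frac{r+\sigma}2+\sinh\frac{r-\sigma}2.
\]
These conditions are preserved when two triples $(\sigma,\nu,r)$ are added, because $\sinh$ is superadditive on $[0,\infty)$.

(c) It suffices to note that
\[
|\partial_\nu D_3|=\frac1{\cosh(D_3/2)\cosh(\sigma/2)}\le1,\qquad|\partial_\sigma D_3|=\Big|\tanh\frac{D_3}2\tanh\frac\sigma2\Big|\le1.
\]

(d) Only the entry $D_3$ with $\nu<0$ needs an argument. Let $k_i=-\ln(1-\theta_i)$. Bernoulli's inequality gives $k_2\ge(1+N)k_1$. For $s\in[0,1]$, set $\sigma_s=\sigma e^{-k_1s}$ and $E(s)=D_3(\sigma_s,\nu e^{-k_2s})>0$. Since $|\sigma_s|\le N$,
\[
E'=\Big(-2k_2+k_1\sigma_s\tanh\frac{\sigma_s}2\Big)\tanh\frac E2\le-(2+N)k_1\tanh\frac E2.
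\]
Thus $E\le N$, and $\tanh(E/2)\ge E/(2+E)\ge E/(2+N)$. It follows that $E'\le-k_1E$, so $E(1)\le(1-\theta_1)E(0)$. \qed

\subsection{Proof of Lemma~\ref{Lhom}}\label{A2}
We use Glimm's scheme with cells $[j\Delta y,(j+1)\Delta y)$, where $M/\Delta y$ is an integer, and time step $\Delta s=e^{-B}\Delta y/(2\alpha)$. The initial values are sampled from $U^0$. At step $n$, the new value in cell $j$ is the value at $(j+\theta_n)\Delta y$ of the solution of the Riemann problems, with $\theta_n\in(0,1)$.

We rely on Glimm's convergence theorem. If the approximations stay in a compact set of states and have uniformly bounded variation, then, for almost every sequence $(\theta_n)$, a subsequence converges in $L^1_{loc}$ at each time to an entropy solution. This solution takes the prescribed boundary velocities, if any. See \cite{G} and \cite[Chapter 13]{Dbook}, and \cite{N,NS} for boundaries. We may also take $(\theta_n)$ equidistributed.

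\smallskip
\emph{The functional $L$.} Each step inserts states from the Riemann fans into the ordered list of values, and then deletes some states. Insertion preserves $L$, and deletion does not increase it, by Lemma~\ref{Ld}(b). In case (W), the list includes the two boundary states. Before each step, we replace each of them by the state with the same velocity that is joined to the adjacent cell by a single incoming wave. That wave has size $|h^{-1}(\nu)|$, so $L$ does not increase, by Lemma~\ref{Ld}(a).

\smallskip
\emph{Pointwise bounds.} On a line or a half-line, the constant state at infinity is preserved. The bound on $L$ then gives the stated bounds on $\ln u$ and $v$, and hence the CFL condition, by induction. In cases (W) and (P), for the times considered and small $\Delta y$, the numerical domain of dependence of a cell has length less than $M/2$. Its value therefore agrees with that of a problem on a line or a half-line, whose data are a portion of $U^0$ continued by constants. So the same bounds hold.

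\smallskip
\emph{Case {\rm(A)}.} The state at $-\infty$ is $U^0(0)$, which gives the first inequality in \eqref{abs1}. Now take two states $U'$, $U''$ of the enlarged list, with $U'$ not to the right of $U''$. By \eqref{fan}, there are old indices $i\le j$ with $w(U')\le w(U_i)$ and $z(U'')\ge z(U_j)$. Hence $R$ does not increase.

Next, let $W_j^n$ be the maximum of $w$ over the cells $i\le j$ at step $n$. By \eqref{fan}, $W_j^{n+1}\le W_j^n$. If $\theta_n\Delta y<2\lambda\Delta s$, then each cell $j$ receives the middle state between the cells $j-1$ and $j$, because all waves have speed at least $2\lambda$ in modulus. In that case $W_j^{n+1}\le W_{j-1}^n$. By equidistribution, these shifts add up to a distance $2\lambda t+o(1)$ by time $t$. This gives the first inequality in \eqref{abs2} for small $\Delta y$. The second is symmetric.

Finally, for each $t>0$, Helly's theorem provides a further subsequence that converges at every $y\in[0,M]$. We take its limit as the profile $U(t)$. All the inequalities above are preserved under pointwise convergence. \qed

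\begin{thebibliography}{99}

\bibitem{ACC1} D. Amadori, F. A. Chiarello and C. Christoforou, Euler-flocking system with nonlocal dissipation in 1D: periodic entropy solutions, arXiv:2410.20493.

\bibitem{AC1} D. Amadori and C. Christoforou, $BV$ solutions for a hydrodynamic model of flocking-type with all-to-all interaction kernel, arXiv:2104.14573.

\bibitem{AC2} D. Amadori and C. Christoforou, Unconditional flocking for weak solutions to self-organized systems of Euler-type with all-to-all interaction kernel, arXiv:2309.01939.

\bibitem{ACC2} D. Amadori, C. Christoforou and G. Cipollone, Decay of periodic entropy solutions to Euler-alignment systems with non-constant kernel, arXiv:2606.14446.

\bibitem{CCYZ} J. A. Carrillo, G.-Q. Chen, D. Yuan and E. Zatorska, Global solutions of the one-dimensional compressible Euler equations with nonlocal interactions via the inviscid limit, arXiv:2403.08576.

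\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, Critical thresholds in 1D Euler equations with non-local forces, \emph{Math. Models Methods Appl. Sci.} 26 (2016), 185--206.

\bibitem{Choi} Y.-P. Choi, The global Cauchy problem for compressible Euler equations with a nonlocal dissipation, \emph{Math. Models Methods Appl. Sci.} 29 (2019), 185--207.

\bibitem{CDS} P. Constantin, T. D. Drivas and R. Shvydkoy, Entropy hierarchies for equations of compressible fluids and self-organized dynamics, arXiv:1908.01784.

\bibitem{CS} F. Cucker and S. Smale, Emergent behavior in flocks, \emph{IEEE Trans. Automat. Control} 52 (2007), 852--862.

\bibitem{Dred} C. M. Dafermos, Redistribution of damping in hyperbolic systems of conservation laws, \emph{Atti Accad. Peloritana Pericolanti} 91 (2013), Suppl. 1, A7.

\bibitem{Dbook} C. M. Dafermos, \emph{Hyperbolic Conservation Laws in Continuum Physics}, 4th ed., Springer, 2016.

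\bibitem{G} J. Glimm, Solutions in the large for nonlinear hyperbolic systems of equations, \emph{Comm. Pure Appl. Math.} 18 (1965), 697--715.

\bibitem{KMT} T. Karper, A. Mellet and K. Trivisa, Hydrodynamic limit of the kinetic Cucker--Smale flocking model, \emph{Math. Models Methods Appl. Sci.} 25 (2015), 131--163.

\bibitem{LT} T. M. Leslie and C. Tan, Sticky particle Cucker--Smale dynamics and the entropic selection principle for the 1D Euler-alignment system, arXiv:2108.07715.

\bibitem{MPT} J. Morales, J. Peszek and E. Tadmor, Flocking with short-range interactions, arXiv:1812.03567.

\bibitem{N} T. Nishida, Global solution for an initial boundary value problem of a quasilinear hyperbolic system, \emph{Proc. Japan Acad.} 44 (1968), 642--646.

\bibitem{NS} T. Nishida and J. Smoller, Mixed problems for nonlinear conservation laws, \emph{J. Differential Equations} 23 (1977), 244--269.

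\bibitem{PRV} F. Poupaud, M. Rascle and J.-P. Vila, Global solutions to the isothermal Euler--Poisson system with arbitrarily large data, \emph{J. Differential Equations} 123 (1995), 93--121.

\bibitem{W} D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, \emph{J. Differential Equations} 68 (1987), 118--136.

\end{thebibliography}

\end{document}
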